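\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\mP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\sA{{\mathscr A}}
\def\sD{{\mathscr D}}
\def\sL{{\mathscr L}}
\def\sS{{\mathscr S}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Random attractors for McKean--Vlasov cocycles]{A Short Construction of Random Attractors for McKean--Vlasov Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random attractors; McKean--Vlasov equations; Skew products; Asymptotic compactness}
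\subjclass[2020]{37L55; 37L30; 37H05.}

\begin{abstract}
Cheng, Cheng and Liu proved a general existence theorem for random attractors of cocycles driven by a noise and by a non-invertible semi-dynamical system, such as the evolution of laws in a McKean--Vlasov equation. We give a short proof that uses no earlier result on attractors or on measurable multifunctions. The attractor is defined as the plain intersection of the pullback images of a closed attracting set. Every sequence in this intersection is a pullback sequence, and every pullback sequence has a cluster point in it. These two facts replace the theory of omega-limit sets. One lemma then produces the attractor of the driving system, that of the skew product, and its fibres. The attraction universe only has to be inclusion closed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A McKean--Vlasov equation on a separable Hilbert space $H$ has the form
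\begin{equation}\label{MV}
\rmd Y_t=b(Y_t,\sL_{Y_t})\,\rmd t+\sigma(Y_t)\,\rmd W_t,
\end{equation}
with $W$ a Wiener process and $\sL_{Y_t}$ the law of $Y_t$. Such equations describe one particle in a large, weakly interacting population \cite{McKean,Sznitman}. They may have several invariant measures \cite{Dawson}, so their long time behavior is naturally described by attracting sets.

Pathwise attractors of random dynamical systems go back to Crauel, Flandoli and Schmalfuss \cite{CF,FS}. The theory for asymptotically compact systems was developed in \cite{BLL,CLR,Wang}. It does not apply to \eqref{MV} on $H$, because the present state and the future noise do not determine the future state. One therefore keeps the law as a second variable, as in \cite{BLPR}. Write $P_t^*\mu=\sL_{Y_t}$ when $\sL_{Y_0}=\mu$, and let $\varphi(t,\omega,\mu)x$ solve
\begin{equation*}
\rmd X_t=b(X_t,P_t^*\mu)\,\rmd t+\sigma(X_t)\,\rmd W_t,\qquad X_0=x.
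\end{equation*}
Under suitable assumptions $\varphi$ is a cocycle over the Wiener shift and $P_t^*$, and the skew product $\Phi=(P^*,\varphi)$ is a random dynamical system \cite{CCL,GGH}.

Since $P_t^*$ need not be injective, a law may have many pasts. Following the deterministic theory in \cite{KR}, Cheng, Cheng and Liu \cite{CCL} defined a random attractor for $\varphi$ by pulling back along all pasts in the global attractor of $P_t^*$. Their general existence theorem \cite[Theorem 2.8]{CCL}, with its companion \cite[Proposition 2.2]{CCL} for $\Phi$, underlies their results on ordinary, reaction-diffusion and Navier--Stokes equations. Their proof enlarges an attracting set to an absorbing one and quotes the existence and measurability theorems of \cite{CLR,Wang} for $\Phi$. It then treats the fibres by means of a second omega-limit set and a criterion for compact random sets. Liu and Li \cite[Section 2]{LL} later gave another treatment of the product attractor and its fibres. They start from an absorbing set, and they too rely on the standard results about omega-limit sets and their measurability.

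In this paper we prove both general results of \cite{CCL} from the definitions; see Proposition \ref{prop} and Theorem \ref{main}. If $C_t(\omega)$ is the pullback image at time $t$ of a closed attracting set $C$, we take
\begin{equation}\label{idea}
\sA(\omega):=\bigcap_{t\ge0}C_t(\omega)
\end{equation}
as the definition of the attractor. The sets $C_t(\omega)$ are not assumed to be compact, closed or nested. The advantage of \eqref{idea} is that a point of $\sA(\omega)$ is an exact image from arbitrarily far in the past, not merely a limit of such images. Asymptotic compactness therefore applies directly to sequences in $\sA(\omega)$. General sequences give compactness, and constant sequences give invariance. We need no enlargement of the attracting set, no diagonal argument, no second construction for the fibres, and no selection or projection theorem. The estimates that verify the hypotheses for particular equations are a separate matter, which we do not revisit.

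The ingredients have precedents. Formula \eqref{idea} is classical for compact sets in the autonomous theory (see \cite{Hale}), and it is related to the description of attractors by complete orbits in \cite{Wang}. Our step \eqref{back} is the usual argument for backward invariance of limit sets \cite{Hale,CLR,Wang}; a version with closures appears in \cite{LL}. Invariance of the fibres is obtained by taking sections, as in \cite{CCL,LL}. Proving measurability through a limit of distances along integer times is also a known device; see \cite{CLS} for a compact, nested example. Our contribution is to start from \eqref{idea} in the noncompact setting, which makes the rest of the usual theory unnecessary.

Section \ref{secMain} states the results and Section \ref{secProof} proves them. Appendix \ref{app} collects the standard definitions.

{\bf Notation.}
All metrics are denoted by $d$, and a product carries the sum of the metrics. For nonempty sets $A,B$, put $d(x,B):=\inf_{b\in B}d(x,b)$ and $\dist(A,B):=\sup_{a\in A}d(a,B)$. A \emph{family} is a set-valued map $\omega\mapsto E(\omega)$ on $\Omega$. Inclusions, products and other operations on families are understood for each $\omega$.

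\section{Main results}\label{secMain}

Fix a metric dynamical system $(\Omega,\cF,\mP,\{\theta_{1,t}\}_{t\in\R})$, a semi-dynamical system $\{\theta_{2,t}\}_{t\ge0}$ on a metric space $\cP$, and a Polish space $\cX$. Let $\varphi:\R_+\times\Omega\times\cP\times\cX\to\cX$ be measurable, with
\[
\varphi(0,\omega,p)=Id_{\cX},\qquad
\varphi(s+t,\omega,p)=\varphi(t,\theta_{1,s}\omega,\theta_{2,s}p)\circ\varphi(s,\omega,p).
\]
Its skew product
\[
\Phi(t,\omega)(p,x):=\big(\theta_{2,t}p,\varphi(t,\omega,p)x\big)
\]
is a cocycle over $\theta_1$ on $\cY:=\cP\times\cX$.

Let $\cD$ be an inclusion closed collection of families of nonempty subsets of $\cX$. Let $\sS$ be an inclusion closed collection of nonempty closed subsets of $\cP$. As in \cite[Proposition 2.2]{CCL}, the restriction of each $\theta_{2,t}$ to each member of $\sS$ is assumed continuous. We write $\sD$ for the collection of all families $E$ of nonempty subsets of $\cY$ such that $E\subset B\times D$ for some $B\in\sS$ and $D\in\cD$.

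The \emph{pullback images} of a family $E$ in $\cY$ are
\[
E_t(\omega):=\Phi(t,\theta_{1,-t}\omega)E(\theta_{1,-t}\omega),\qquad t\ge0.
\]
The cocycle property gives
\begin{equation}\label{semigroup}
E_0=E,\qquad (E_s)_t=E_{s+t}.
\end{equation}
The family $E$ is \emph{invariant} if $E_t=E$ for all $t\ge0$.

\begin{de}
A \emph{pullback sequence at $\omega$} is a sequence $y_n\in E_{t_n}(\omega)$, where $E\in\sD$ and $t_n\to\infty$. We call $\Phi$ \emph{pullback $\sD$-asymptotically compact} if every pullback sequence has a convergent subsequence.
\end{de}

\begin{prop}[{cf.\ \cite[Proposition 2.2]{CCL}}]\label{prop}
\leavevmode
\begin{itemize}
\item[(i)] If $\theta_2$ has a compact absorbing set $B_0\in\sS$, then $\bigcap_{t\ge0}\theta_{2,t}B_0$ is an $\sS$-global attractor of $\theta_2$.

\item[(ii)] Let $\theta_2$ have an $\sS$-global attractor $\cP^*$. Let every $\Phi(t,\omega)$ be continuous and let $\Phi$ be pullback $\sD$-asymptotically compact. Let $K\in\cD$ be a closed random set such that
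\begin{equation}\label{attr}
\lim_{t\to\infty}\sup_{p\in B}
\dist\big(\varphi(t,\theta_{1,-t}\omega,p)D(\theta_{1,-t}\omega),K(\omega)\big)=0
\end{equation}
for all $\omega\in\Omega$, $B\in\sS$ and $D\in\cD$. Then
\begin{equation}\label{formula}
\sA:=\bigcap_{t\ge0}(\cP^*\times K)_t
\end{equation}
is a $\sD$-random attractor of $\Phi$. In terms of the omega-limit sets $L(E):=\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}E_t}$, it satisfies
\begin{equation}\label{limits}
\sA=L(\cP^*\times K)=\overline{\bigcup_{E\in\sD}L(E)}.
\end{equation}
\end{itemize}
\end{prop}

For the rest of this section, $\theta_2$ has an $\sS$-global attractor $\cP^*$. The possible positions of $p\in\cP^*$ at time $-t$ form the set
\[
\Theta_{2,-t}p:=\{q\in\cP^*:\theta_{2,t}q=p\},\qquad t\ge0.
\]
The next two notions are those of \cite[Definitions 2.4 and 2.6]{CCL}.

\begin{de}\label{deA}
Sets $\cA(\omega,p)\subset\cX$, indexed by $(\omega,p)\in\Omega\times\cP^*$, form a \emph{$\cD$-random attractor} of $\varphi$ if $\bigcup_{p\in\cP^*}\cA(\cdot,p)\in\cD$ and, for all $\omega$ and $p$:
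\begin{itemize}
\item[(i)] $\cA(\omega,p)$ is nonempty and compact;
\item[(ii)] $\cA(\cdot,p)$ is measurable;
\item[(iii)] for every $t\ge0$,
\[
\cA(\omega,p)=\bigcup_{q\in\Theta_{2,-t}p}\varphi(t,\theta_{1,-t}\omega,q)\cA(\theta_{1,-t}\omega,q);
\]
\item[(iv)] for every $D\in\cD$,
\[
\lim_{t\to\infty}\sup_{q\in\Theta_{2,-t}p}
\dist\big(\varphi(t,\theta_{1,-t}\omega,q)D(\theta_{1,-t}\omega),\cA(\omega,p)\big)=0.
\]
\end{itemize}
\end{de}

\begin{de}
We call $\varphi$ \emph{pullback $\cD$-asymptotically compact} if the sequence $\varphi(t_n,\theta_{1,-t_n}\omega,q_n)x_n$ has a convergent subsequence whenever $\omega\in\Omega$, $D\in\cD$, $t_n\to\infty$, $q_n\in\cP^*$ and $x_n\in D(\theta_{1,-t_n}\omega)$.
\end{de}

In \cite{CCL} one takes $q_n\in\Theta_{2,-t_n}p_n$ with arbitrary $p_n\in\cP^*$. This is the same condition, as the choice $p_n=\theta_{2,t_n}q_n$ shows.

\begin{thm}[{cf.\ \cite[Theorem 2.8]{CCL}}]\label{main}
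Let $\varphi$ be pullback $\cD$-asymptotically compact, and let $(p,x)\mapsto\varphi(t,\omega,p)x$ be continuous on $\cP^*\times\cX$ for all $t$ and $\omega$. Let $K\in\cD$ be a closed random set satisfying \eqref{attr} with $B=\cP^*$, for all $\omega\in\Omega$ and $D\in\cD$. Then the restriction of $\Phi$ to $\cP^*\times\cX$ has a random attractor $\sA$ for the members of $\sD$ lying in that space, and the fibres
\[
\cA(\omega,p):=\{x\in\cX:(p,x)\in\sA(\omega)\}
\]
form a $\cD$-random attractor of $\varphi$. Explicitly,
\begin{equation}\label{fibre}
\cA(\omega,p)=\bigcap_{t\ge0}\ \bigcup_{q\in\Theta_{2,-t}p}
\varphi(t,\theta_{1,-t}\omega,q)K(\theta_{1,-t}\omega).
\end{equation}
\end{thm}

\begin{rem}
\leavevmode
\begin{itemize}
\item In \cite{CCL} the collection $\cD$ is neighborhood closed, which implies inclusion closed, and $\cP$ is Polish in the second part of the proposition. Neither assumption is needed here. Measurability is obtained for $\cF$ itself, without completion.

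\item The statements in \cite{CCL} speak of a ``closed $K\in\cD$''. This has to mean a closed random set, as in the result \cite[Lemma A.12]{CCL} on which they rest. To see this, take $\Omega=[0,1]$ with Lebesgue measure, $\cP$ a point and $\cX=\{0,1\}$, and let $\theta_1$ and $\varphi$ act as the identity. Put $K(\omega)=\{\mathbf 1_N(\omega)\}$ for a nonmeasurable set $N$. The collection $\cD=\{K\}$ is neighborhood closed and all the other hypotheses hold, but the only candidate for the attractor is $K$, which is not measurable. We use the measurability of $K$ only to prove that of the attractor.
\end{itemize}
\end{rem}

\section{Proof of Proposition \ref{prop} and Theorem \ref{main}}\label{secProof}

Call a family $M$ \emph{capturing} if, for every $\omega$, each pullback sequence at $\omega$ has a subsequence converging to a point of $M(\omega)$. The first lemma does not use the product structure. It holds for any cocycle $\Phi$ on a metric space and any collection $\sD$ of families of nonempty sets.

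\begin{lem}\label{key}
Suppose that $\Phi(t,\omega)z_n\to\Phi(t,\omega)z$ whenever $t\ge0$ and a pullback sequence $z_n$ at $\omega$ converges to $z$. If $C\in\sD$ is capturing, then so is $\sA:=\bigcap_{t\ge0}C_t$. Moreover, $\sA$ has nonempty compact values, is invariant, and attracts every member of $\sD$.
\end{lem}

\begin{proof}
Let $M$ be capturing, and let $y$ be the limit of a pullback sequence $y_n\in E_{t_n}(\omega)$. We claim that
\begin{equation}\label{back}
y\in M_t(\omega)\qquad\text{for all }t\ge0.
\end{equation}
For large $n$, \eqref{semigroup} gives $y_n=\Phi(t,\theta_{1,-t}\omega)z_n$ with $z_n\in E_{t_n-t}(\theta_{1,-t}\omega)$. The $z_n$ form a pullback sequence at $\theta_{1,-t}\omega$, so a subsequence converges to some $z\in M(\theta_{1,-t}\omega)$. Hence $y=\Phi(t,\theta_{1,-t}\omega)z$, as claimed.

Every pullback sequence at $\omega$ has a convergent subsequence, and by \eqref{back} with $M=C$ the limit lies in $\sA(\omega)$. Thus $\sA$ is capturing. In particular $\sA(\omega)\ne\emptyset$. Also $\sA$ attracts every $E\in\sD$, since otherwise some pullback sequence at some $\omega$ would stay a fixed positive distance away from $\sA(\omega)$.

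Next, $\sA_t\subset(C_n)_t=C_{n+t}$ for all $n$. So, for each $t\ge0$,
\begin{center}
\emph{every sequence in $\sA_t(\omega)$ is a pullback sequence at $\omega$.}
\end{center}
As $\sA$ is capturing, the case $t=0$ shows that $\sA(\omega)$ is compact, and constant sequences in $\sA_t(\omega)$ show that $\sA_t\subset\sA$. Finally, \eqref{back} with $M=\sA$, applied to constant sequences in $\sA(\omega)$, gives $\sA\subset\sA_t$.
\end{proof}

For $Q\subset\cP$ and a family $E$ in $\cY$, write $E^Q:=E\cap(Q\times\cX)$ and $E_t^Q:=(E_t)^Q$. The next lemma covers both the whole attractor ($Q=\cP$) and a single fibre ($Q=\{p\}$).

\begin{lem}\label{slice}
Under the hypotheses of Proposition \ref{prop}(ii), Lemma \ref{key} applies to $C:=\cP^*\times K$. For every closed $Q\subset\cP$ that meets $\cP^*$, the family $\sA^Q$ is a nonempty compact random set, and
\begin{equation}\label{sliceattr}
\lim_{t\to\infty}\dist\big((\cP^*\times D)_t^Q(\omega),\sA^Q(\omega)\big)=0,
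\qquad \omega\in\Omega,\ D\in\cD.
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1: attraction.}
A pullback sequence at $\omega$ has a subsequence converging to some $(p,x)$. Here $p\in\cP^*$, since $\cP^*$ is closed and attracts the members of $\sS$. Likewise $x\in K(\omega)$, by \eqref{attr} and the closedness of $K(\omega)$. So $C\in\sD$ is capturing, and Lemma \ref{key} applies.

The set $Q_t:=\{q\in\cP^*:\theta_{2,t}q\in Q\}$ is nonempty, because $\theta_{2,t}\cP^*=\cP^*$. Hence
\begin{equation}\label{image}
(\cP^*\times D)_t^Q(\omega)=\Phi(t,\theta_{1,-t}\omega)\big(Q_t\times D(\theta_{1,-t}\omega)\big)\ne\emptyset.
\end{equation}
Since $Q\times\cX$ is closed, $\sA^Q(\omega)$ is compact, and every pullback sequence at $\omega$ lying in $Q\times\cX$ has a cluster point in $\sA^Q(\omega)$. As in Lemma \ref{key}, this gives $\sA^Q(\omega)\ne\emptyset$ and \eqref{sliceattr}.

{\bf Step 2: measurability.}
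Fix $y\in\cY$. By the inclusion $\sA^Q\subset C_n^Q$ and \eqref{sliceattr} with $D=K$,
\[
d\big(y,\sA^Q(\omega)\big)=\lim_{n\to\infty}d\big(y,C_n^Q(\omega)\big).
\]
It suffices to show that each term on the right is measurable. Fix $n$. The function
\[
g(\omega,q,x):=d\big(y,\Phi(n,\theta_{1,-n}\omega)(q,x)\big)
\]
is measurable in $\omega$ and continuous in $(q,x)$. Choose countable dense sets $Q'\subset Q_n$ and $\cX'\subset\cX$; the first exists because $\cP^*$ is compact. Let $\cU$ consist of the open balls with centers in $\cX'$ and positive rational radii. By \eqref{image},
\[
d\big(y,C_n^Q(\omega)\big)
=\inf_{q\in Q'}\ \inf_{x\in K(\theta_{1,-n}\omega)}g(\omega,q,x)
=\inf_{q\in Q'}\ \inf_{\substack{U\in\cU\\ U\cap K(\theta_{1,-n}\omega)\ne\emptyset}}\ \sup_{x'\in U\cap\cX'}g(\omega,q,x').
\]
The last equality holds because, for $U\ni x$, the supremum is at least $g(\omega,q,x)$ and tends to it as $U$ shrinks. A ball with center $a$ and radius $r$ meets $K(\theta_{1,-n}\omega)$ exactly when $d(a,K(\theta_{1,-n}\omega))<r$, which is a measurable condition on $\omega$. All index sets on the right are countable, so the right side is measurable.
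\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
(i) Apply Lemma \ref{key} with $\Omega$ a single point and $(\Phi,\sD,C)=(\theta_2,\sS,B_0)$. Its hypotheses hold because every pullback sequence eventually lies in the compact set $B_0$, on which each $\theta_{2,t}$ is continuous. The resulting set is a closed subset of $B_0$, so it belongs to $\sS$.

(ii) Since $\sA\subset C=\cP^*\times K$, we have $\sA\in\sD$. By Lemma \ref{key} and Lemma \ref{slice} with $Q=\cP$, it is a $\sD$-random attractor. For $E\in\sD$ we have $L(E)\subset\sA$, since $\sA$ is closed and attracts $E$. We also have $\sA\subset L(C)$, since $\sA\subset C_t$ for all $t$. This proves \eqref{limits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $\cP$ by $\cP^*$, and $\sS$ by the collection of nonempty closed subsets of $\cP^*$. Then every $\Phi(t,\omega)$ is continuous, and $\Phi$ is asymptotically compact because $\varphi$ is and $\cP^*$ is compact. So Proposition \ref{prop}(ii) gives the attractor $\sA$ in \eqref{formula}.

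For any family $E$ in $\cP^*\times\cX$, write $E(\omega,p):=\{x:(p,x)\in E(\omega)\}$. By the definition of $\Phi$,
\begin{equation}\label{section}
E_t(\omega,p)=\bigcup_{q\in\Theta_{2,-t}p}\varphi(t,\theta_{1,-t}\omega,q)E(\theta_{1,-t}\omega,q).
\end{equation}
Thus the fibre over $p$ of the identity $\sA=\sA_t$ is property (iii) of Definition \ref{deA}, and the fibre of \eqref{formula} is \eqref{fibre}. Since $x\mapsto(p,x)$ is an isometry, Lemma \ref{slice} with $Q=\{p\}$ gives (i), (ii) and, by \eqref{section}, (iv). Finally $\bigcup_p\cA(\cdot,p)\subset K$, so this union belongs to $\cD$.
\end{proof}

\appendix

\section{Definitions}\label{app}

The following terminology is standard; see \cite{Arnold,KR} and \cite[Appendix A]{CCL}.

\begin{de}
A \emph{metric dynamical system} is a jointly measurable, measure preserving action $\{\theta_{1,t}\}_{t\in\R}$ of $\R$ on a probability space. A \emph{cocycle} over it consists of self-maps $\Phi(t,\omega)$, $t\ge0$, of a space, with $\Phi(0,\omega)=Id$ and $\Phi(s+t,\omega)=\Phi(t,\theta_{1,s}\omega)\circ\Phi(s,\omega)$. A jointly measurable cocycle is a \emph{random dynamical system}. A cocycle that does not depend on $\omega$ is a \emph{semi-dynamical system}. As usual, an invariant null set may be removed from $\Omega$ at the outset.
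\end{de}

\begin{de}
The collection $\cD$ is \emph{inclusion closed} if it contains every family of nonempty sets that is contained in one of its members. The collection $\sS$ is \emph{inclusion closed} if it contains every nonempty closed subset of each of its members.
\end{de}

\begin{de}
A set $B_0$ is \emph{absorbing} for $\theta_2$ if, for each $B\in\sS$, we have $\theta_{2,t}B\subset B_0$ for all large $t$. An \emph{$\sS$-global attractor} is a nonempty compact set $\cP^*\in\sS$ such that $\theta_{2,t}\cP^*=\cP^*$ for all $t\ge0$, and $\dist(\theta_{2,t}B,\cP^*)\to0$ as $t\to\infty$ for all $B\in\sS$.
\end{de}

\begin{de}
A family $M$ of nonempty closed (compact) sets is \emph{measurable}, or a \emph{closed (compact) random set}, if $\omega\mapsto d(y,M(\omega))$ is measurable for every point $y$. It \emph{attracts} a family $E$ if $\dist(E_t(\omega),M(\omega))\to0$ as $t\to\infty$ for every $\omega$. A \emph{$\sD$-random attractor} of $\Phi$ is an invariant compact random set in $\sD$ that attracts every member of $\sD$.
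\end{de}

\end{document}
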